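\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tl}{\mathsf{TL}_n}
\newcommand{\V}{\mathsf V_{n,d}}
\newcommand{\B}{\mathcal B_{n,d}}
\newcommand{\Pa}{\mathcal P}
\newcommand{\HH}{\mathbb H}
\newcommand{\hxxz}{H_{\mathrm{XXZ}}}
\newcommand{\qn}[1]{\{#1\}}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of the reality of spectra\\ of Temperley-Lieb Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For real $\beta$, every standard module over the Temperley-Lieb algebra $\tl(\beta)$ carries an inner product for which $h=-\sum_i e_i$ is self-adjoint. A short, self-contained proof is given of this theorem of Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin. Links are represented by products of functions of integer heights. Along a lattice path, each generator then acts as zero or as a difference of two shifts, and the sum of the generators telescopes to a real symmetric matrix. It follows that $h$ has real eigenvalues in every representation, including the $U_q(sl_2)$-invariant XXZ chain with $q+q^{-1}\in\mathbb R$.

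\bigskip
\noindent Keywords: Temperley-Lieb algebra, standard modules, XXZ chain, lattice paths, real spectrum.
\end{abstract}

\tableofcontents

\section{Introduction}

The open XXZ chain and the dense loop model are governed by the same element
\begin{equation}
h=-\sum_{i=1}^{n-1}e_i
\end{equation}
of the Temperley-Lieb algebra $\tl(\beta)$~\cite{TL}. In the loop model, it acts on the standard modules $\V$. For $\beta=q+q^{-1}$, the algebra also acts on $(\mathbb C^2)^{\otimes n}$, where $h$ becomes the $U_q(sl_2)$-invariant Hamiltonian~\cite{ABBBQ,PS}
\begin{equation}\label{eq:xxz}
\hxxz=-\frac12\sum_{i=1}^{n-1}\Big(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y-\frac{q+q^{-1}}2(\sigma_i^z\sigma_{i+1}^z-I)\Big)-\frac{q-q^{-1}}4(\sigma_1^z-\sigma_n^z).
\end{equation}
In general, the matrix of $h$ is hermitian in neither model.

Alcaraz {\it et al}~\cite{ABBBQ} observed that $\hxxz$ nevertheless has real eigenvalues for $|q|=1$, and Pearce, Rasmussen and Zuber~\cite{PRZ} conjectured that $h$ is diagonalisable with real eigenvalues on $\V$. Korff and Weston~\cite{KW} treated $q=e^{\mathrm i\theta}$ with $|\theta|<\pi/n$, as well as certain irreducible modules at roots of unity. The general case was settled by Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin~\cite{MRRS} with the following theorem and its two consequences.

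\begin{theorem}\label{thm:main}
Let $\beta\in\mathbb R$, $n\ge2$ and $0\le d\le n$ with $n-d$ even. The module $\V$ admits a positive-definite hermitian form $(\ |\ )$ such that $(v|hw)=(hv|w)$ for all $v,w\in\V$. In particular, $h$ is diagonalisable on $\V$, with real eigenvalues.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $\beta\in\mathbb R$ and $n\ge2$. In every $\tl(\beta)$-module, all eigenvalues of $h$ are real.
\end{theorem}

\begin{theorem}\label{thm:xxz}
If $n\ge2$ and $q+q^{-1}\in\mathbb R$, then all eigenvalues of $\hxxz$ are real.
\end{theorem}

The proof in~\cite{MRRS} is the only one known to us that covers all real $\beta$. It exhibits a hermitian matrix $\HH$ and an injective map $f$ satisfying $fh=\HH f$, and pulls the inner product back along $f$. The difficulty lies in the relation $fh=\HH f$, which occupies a long appendix. It is obtained there by induction on $n$, with separate arguments for $d>0$ and $d=0$. The latter requires an auxiliary family of maps $g^p$ obeying a modified relation, their expansions on six types of links, and three identities on four, five and six spins.

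The present paper replaces all of this by one telescoping sum. We view a link as a function of $n$ {\em independent} heights, one per node, whose values on lattice paths are the entries of $f$. In each height, this function obeys a three-term recurrence. As a result, the action of a single generator $e_i$ is given by a difference of two terms, in a formula that is the same for all links. These terms involve heights that need not form a path, so the formula cannot be seen on the entries of $f$ alone. After summation over $i$, only paths remain.

We owe to~\cite{MRRS} the pull-back strategy and, up to notation and normalisation, the matrices $\HH$ and $f$. Lemma~\ref{lem:support} and Proposition~\ref{prop:inj} below are variants of the vanishing lemma and triangularity argument found there. No result of~\cite{MRRS} is assumed. Our contribution is the derivation of $fh=\HH f$ in Section~\ref{sec:int}. Its relation to earlier uses of factorised states is described in Section~\ref{sec:disc}.

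Section~\ref{sec:tl} recalls the algebra and its standard modules. Section~\ref{sec:f} defines $\HH$ and $f$ and proves the two required properties of $f$. The three theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} compares the argument with the literature.

\subsection*{List of symbols}

\begin{tabular}{ll}
$\V$, $\B$: standard module and its basis of links, with $k=\frac{n-d}2$ arcs & Section~\ref{sec:links}\\[2pt]
$\Pa$, $\HH$: paths with $k$ ascents and the Hamiltonian on them & Section~\ref{sec:paths}\\[2pt]
$\qn m$, $\Phi_w$, $f$: quantum integers, weight of the link $w$, intertwiner & Section~\ref{sec:weights}
\end{tabular}

\section{The Temperley-Lieb algebra and its standard modules}\label{sec:tl}

\subsection{Diagrams}

The unital algebra $\tl=\tl(\beta)$ has generators $e_1,\dots,e_{n-1}$ and relations
\begin{equation}
e_i^2=\beta e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|>1).
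\end{equation}
We use its usual diagrammatic description, see for instance~\cite{RSA}. A basis consists of the planar pairings of $n$ nodes on the lower edge and $n$ nodes on the upper edge of a rectangle. To form the product $ab$, one stacks $b$ above $a$ and replaces each closed loop by a factor $\beta$. The diagram $e_i$ joins $i$ to $i+1$ on both edges, and its other lines are vertical.

\subsection{Links}\label{sec:links}

Fix $n,d,\beta$ as in Theorem~\ref{thm:main} and put $k=(n-d)/2$. A {\em link} is a partition of the nodes $1,\dots,n$ into $k$ {\em arcs} $(i,j)$, $i<j$, and $d$ single nodes called {\em defects}, such that no two arcs cross and no arc encloses a defect. Arcs and defects are both called {\em strands}. Exactly $(j-i-1)/2$ arcs are nested inside an arc $(i,j)$, so $j-i$ is odd.

A link $w$ is determined by the set $L(w)$ of left ends of its arcs. Indeed, going through $L(w)$ from right to left, each element must be joined to the first node on its right that is not yet used.

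The standard module $\V$ is the complex vector space with basis the set $\B$ of links. The generator $e_i$ acts on a link $w$ as follows.
\begin{enumerate}
\item[(a)] If $(i,i+1)$ is an arc, then $e_iw=\beta w$.
\item[(b)] If $i$ and $i+1$ are defects, then $e_iw=0$.
\item[(c)] If there is an arc $(i+1,j)$, it is replaced by $(i,i+1)$, and the strand end at $i$ moves to $j$.
\item[(d)] If there is an arc $(j,i)$, it is replaced by $(i,i+1)$, and the strand end at $i+1$ moves to $j$.
\end{enumerate}
By planarity, these cases are exhaustive, and (c) and (d) agree when both apply. If the strand that moves is an arc, its moving end does not pass its other end, again by planarity.

\section{Paths and intertwiners}\label{sec:f}

\subsection{A Hamiltonian on paths}\label{sec:paths}

Let $X$ be the set of {\em height vectors} $x\in\mathbb Z^n$ with $x_i\equiv i-1 \bmod 2$ for all $i$, and let $\eps_1,\dots,\eps_n$ be the unit vectors of $\mathbb Z^n$. A {\em path} is an $x\in X$ with $|x_{i+1}-x_i|=1$ for all $i<n$. The index $i$ is an {\em ascent} of the path if $x_{i+1}=x_i+1$, and a {\em descent} if $x_{i+1}=x_i-1$. A {\em run} is a maximal interval of nodes $[a,b]$, $a<b$, such that $a,\dots,b-1$ are all ascents.

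Let $\Pa$ be the finite set of paths with $x_1=0$ and exactly $k$ ascents. For $x,y\in\Pa$, write $y\sim x$ if they differ at exactly one node, and let $r(x)$ be the number of runs of $x$. On functions $\psi\in\mathbb C^{\Pa}$, define
\begin{equation}\label{eq:H}
(\HH\psi)(x)=-\beta\,r(x)\,\psi(x)-\sum_{y\sim x}\psi(y).
\end{equation}
This is a real symmetric matrix. Since all paths in $\Pa$ have the same endpoints, the paths $y\sim x$ arise by raising an interior local minimum of $x$ or lowering an interior local maximum. They are therefore listed, once each, by
\begin{equation}\label{eq:nbrs}
x+2\eps_a\quad(a>1),\qquad x-2\eps_b\quad(b<n),\qquad [a,b]\text{ a run of }x.
\end{equation}

\subsection{Definition of the intertwiner}\label{sec:weights}

Define the quantum integers $\qn m$, $m\in\mathbb Z$, by
\begin{equation}
\qn0=0,\qquad\qn1=1,\qquad\qn{m+1}+\beta\qn m+\qn{m-1}=0,
\end{equation}
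so that $\qn2=-\beta$ and $\qn{-m}=-\qn m$. Choose $\omega\in\mathbb C^\times$ with $\omega^2+\omega^{-2}=-\beta$. The {\em weight} of a link $w$ is the function on $X$ given by
\begin{equation}\label{eq:Phi}
\Phi_w(x)=\prod_{\text{arcs }(i,j)}\qn{m_{ij}(x)}\prod_{\text{defects }i}\omega^{x_i},
\qquad m_{ij}(x)=\frac{x_j-x_i+1}2\in\mathbb Z.
\end{equation}
We extend $w\mapsto\Phi_w$ linearly to $\V$ and define
\begin{equation}
f:\V\to\mathbb C^{\Pa},\qquad f(v)=\Phi_v|_{\Pa}.
\end{equation}

For example, let $n=4$ and $d=0$. In terms of the links $\{(1,2),(3,4)\}$, $\{(1,4),(2,3)\}$ and the paths $(0,1,2,1)$, $(0,1,0,1)$, $(0,-1,0,1)$, the matrices are
\begin{equation}
h=-\begin{pmatrix}2\beta&2\\1&\beta\end{pmatrix},\qquad
f=\begin{pmatrix}0&1\\1&0\\0&1\end{pmatrix},\qquad
\HH=-\begin{pmatrix}\beta&1&0\\1&2\beta&1\\0&1&\beta\end{pmatrix}.
\end{equation}

We say that an ascent $u$ lies {\em under} the arc $(i,j)$ if $i\le u<j$. If a path $x$ has $U$ such ascents, then $x_j-x_i=2U-(j-i)$, and so
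\begin{equation}\label{eq:count}
m_{ij}(x)=\#\big(\text{ascents under }(i,j)\big)-\#\big(\text{arcs nested inside }(i,j)\big).
\end{equation}

\begin{lemma}\label{lem:support}
Let $w$ be a link and $x$ any path with $\Phi_w(x)\ne0$. Then each arc of $w$ can be assigned an ascent of $x$ lying under it, with no ascent used twice. In particular, $x$ has at least $k$ ascents.
\end{lemma}

\begin{proof}
Assign the ascents to the arcs in order of increasing length. When $(i,j)$ is reached, the ascents under it that are already used are exactly those assigned to the arcs nested inside it. By \eqref{eq:count}, the number still available is $m_{ij}(x)$. This number is not zero, since $\qn{m_{ij}(x)}\ne0$.
\end{proof}

\subsection{The intertwining property}\label{sec:int}

Each factor of \eqref{eq:Phi}, viewed as a function $g$ of the height at one end of its strand, satisfies
\begin{equation}\label{eq:rec}
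g(y+2)+\beta g(y)+g(y-2)=0.
\end{equation}
We use this in two ways. First, each height occurs in exactly one factor, so
\begin{equation}\label{eq:three}
\Phi_w(x+2\eps_i)+\beta\,\Phi_w(x)+\Phi_w(x-2\eps_i)=0,\qquad x\in X,\quad1\le i\le n.
\end{equation}
Second, every solution of \eqref{eq:rec} obeys
\begin{equation}\label{eq:jump}
g(y+2m)=\qn m\,g(y+2)-\qn{m-1}\,g(y),\qquad m\in\mathbb Z,
\end{equation}
because the two sides satisfy the same recurrence in $m$ and agree for $m=0,1$.

\begin{lemma}\label{lem:local}
For every link $w$, every path $x$ and $1\le i<n$,
\begin{equation}\label{eq:local}
\Phi_{e_iw}(x)=\begin{cases}\Phi_w(x+2\eps_i)-\Phi_w(x+2\eps_{i+1})&\text{if $i$ is an ascent of $x$,}\\[2pt]
0&\text{if $i$ is a descent of $x$.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The vector $e_iw$ is zero or a multiple of a link with the arc $(i,i+1)$. The factor of this arc is $\qn0=0$ at a descent, which settles that case, and $\qn1=1$ at an ascent.

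Let $x_{i+1}=x_i+1$. The strands of $w$ that end at neither $i$ nor $i+1$ contribute the same factor to all terms of \eqref{eq:local}, and we omit it. We evaluate the right-hand side in the four cases of Section~\ref{sec:links}.
\begin{enumerate}
\item[(a)] It is $\qn0-\qn2=\beta$.
\item[(b)] It is $\omega^{x_i+2}\omega^{x_{i+1}}-\omega^{x_i}\omega^{x_{i+1}+2}=0$.
\item[(c)] Let $g(x_i)$ be the factor of the strand ending at $i$, and let $m=m_{i+1,j}(x)=(x_j-x_i)/2$. By \eqref{eq:jump}, the right-hand side is
\[
\qn m\,g(x_i+2)-\qn{m-1}\,g(x_i)=g(x_i+2m)=g(x_j).
\]
\item[(d)] Let $g(x_{i+1})$ be the factor of the strand ending at $i+1$, and let $m=m_{ji}(x)=(x_{i+1}-x_j)/2$. By \eqref{eq:jump} with $-m$ in place of $m$, the right-hand side is
\[
\qn{m+1}\,g(x_{i+1})-\qn m\,g(x_{i+1}+2)=g(x_{i+1}-2m)=g(x_j).
\]
\end{enumerate}
In (c) and (d), $g(x_j)$ is the factor of the strand after its end has moved to $j$. In each case, the result is thus the left-hand side.
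\end{proof}

\begin{proposition}\label{prop:int}
For all $v\in\V$, we have $f(hv)=\HH f(v)$.
\end{proposition}

\begin{proof}
Let $w$ be a link and $x\in\Pa$. The sum of \eqref{eq:local} over $i$ telescopes along each run of $x$. Applying \eqref{eq:three} at the last node of each run, we obtain
\begin{equation}\label{eq:tele}
\begin{aligned}
-\Phi_{hw}(x)&=\sum_{\text{runs }[a,b]}\big(\Phi_w(x+2\eps_a)-\Phi_w(x+2\eps_b)\big)\\
&=\beta\,r(x)\,\Phi_w(x)+\sum_{\text{runs }[a,b]}\big(\Phi_w(x+2\eps_a)+\Phi_w(x-2\eps_b)\big).
\end{aligned}
\end{equation}
If $a=1$, then $x+2\eps_a$ is a path with only $k-1$ ascents, and its term vanishes by Lemma~\ref{lem:support}. The same holds for $x-2\eps_b$ if $b=n$. The remaining terms in the last sum are those listed in \eqref{eq:nbrs}, so \eqref{eq:tele} equals $-(\HH f(w))(x)$.
\end{proof}

\subsection{Injectivity of the intertwiner}

\begin{proposition}\label{prop:inj}
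The map $f$ has trivial kernel.
\end{proposition}

\begin{proof}
Let $v=\sum_wc_ww\ne0$. Among the links with $c_w\ne0$, choose $w$ for which the sum of the elements of $L(w)$ is least. Let $x\in\Pa$ be the path whose set of ascents is $L(w)$. By \eqref{eq:count}, $m_{ij}(x)=1$ for every arc of $w$, so $\Phi_w(x)$ is a power of $\omega$ and is nonzero.

Suppose that $c_{w'}\Phi_{w'}(x)\ne0$ for a link $w'$. Labelling arcs by their left ends, Lemma~\ref{lem:support} gives a bijection $\pi:L(w')\to L(w)$ with $\pi(i)\ge i$ for all $i$. The choice of $w$ forces $\pi(i)=i$ for all $i$, so $L(w')=L(w)$ and $w'=w$. Hence $\Phi_v(x)=c_w\Phi_w(x)\ne0$.
\end{proof}

\section{Self-adjointness and reality of spectra}\label{sec:proofs}

\subsection{Standard modules}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\langle\ ,\ \rangle$ be the usual inner product on $\mathbb C^{\Pa}$, and set
\begin{equation}\label{eq:ip}
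(v|w)=\langle f(v),f(w)\rangle=\sum_{x\in\Pa}\overline{\Phi_v(x)}\,\Phi_w(x).
\end{equation}
This hermitian form is positive-definite by Proposition~\ref{prop:inj}. As $\HH$ is real and symmetric, Proposition~\ref{prop:int} gives
\[
(v|hw)=\langle f(v),\HH f(w)\rangle=\langle\HH f(v),f(w)\rangle=(hv|w).
\]
The last assertion follows from the spectral theorem.
\end{proof}

\subsection{Arbitrary modules}

\begin{proof}[Proof of Theorems~\ref{thm:all} and~\ref{thm:xxz}]
Let $\mathsf J_d\subset\tl$ be the ideal spanned by the diagrams with at most $d$ lines joining the two edges, so that $\mathsf J_n=\tl$ and $\mathsf J_d=0$ for $d<0$. A diagram with exactly $d$ such lines is specified by its lower and upper halves, which are two links in $\B$. Modulo $\mathsf J_{d-2}$, left multiplication by $e_i$ fixes the upper link and acts on the lower one by the rules (a)--(d). Thus $\mathsf J_d/\mathsf J_{d-2}$ is a direct sum of copies of $\V$.

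Let $p_d$ be the minimal polynomial of $h$ on $\V$. Then $p_d(h)\mathsf J_d\subset\mathsf J_{d-2}$, so the product $p=\prod_dp_d$ satisfies $p(h)\tl=0$, that is, $p(h)=0$. Every eigenvalue of $h$ in any module is therefore a root of $p$, and these roots are real by Theorem~\ref{thm:main}. Theorem~\ref{thm:xxz} is the case of the module $(\mathbb C^2)^{\otimes n}$.
\end{proof}

\section{Discussion}\label{sec:disc}

The algebraic content of the proof is the recurrence \eqref{eq:rec}. No quantum integer is ever inverted, so roots of unity and the values $\beta=\pm2$ need no separate treatment. Defects obey the same recurrence as arcs, so all $d$ are handled at once. The reality of $\beta$ is used only to make $\HH$ hermitian.

The argument also recovers the particular inner product of~\cite{MRRS}. Read ascents as down spins and descents as up spins on a chain of $n-1$ sites. Then \eqref{eq:H} is the Hamiltonian denoted there by $\HH_{n-1,d}$, and the product over arcs in \eqref{eq:Phi} is the matrix element of the map $f_{n,d}$. If this product is nonzero at $x\in\Pa$, all $k$ ascents are used in Lemma~\ref{lem:support}. The path then rises by $1$ across each outermost arc and falls by $1$ at each step not under an arc, so the defects have heights $0,-1,\dots,1-d$. Hence $f=\omega^{-d(d-1)/2}f_{n,d}$, and \eqref{eq:ip} is a positive multiple of the form constructed in~\cite{MRRS}. The defect factors thus amount to a constant on $\Pa$. Their role is to make \eqref{eq:three} and \eqref{eq:local} true, and both formulas involve heights outside $\Pa$.

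For $\beta\ne\pm2$, the solutions of \eqref{eq:rec} are spanned by $\omega^y$ and $\omega^{-y}$. The number $\Phi_w(x)$ is then the pairing of a vector in $(\mathbb C^2)^{\otimes n}$ with the factorised vector $\bigotimes_i(\omega^{x_i},\omega^{-x_i})$. Factorised vectors labelled by paths go back to Baxter's vertex-face correspondence~\cite{Baxter}. That nearest-neighbour Hamiltonians act on such vectors through cancelling terms is a known idea. It underlies the shock measures of the asymmetric exclusion process~\cite{BS,Schutz} and the chiral invariant subspaces found by Zhang, Kl\"umper and Popkov~\cite{ZKP} for XXZ chains with non-diagonal boundary fields. We were also guided by the exponential duality functions and cluster-by-cluster summations of Borodin, Corwin and Sasamoto~\cite{BCS}. Lemma~\ref{lem:local} is a form of this mechanism that holds directly on links, for every $\beta$, while Lemma~\ref{lem:support} removes the two boundary terms that would otherwise lead out of $\Pa$.

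\begin{thebibliography}{99}

\bibitem{TL} H.N.V.~Temperley, E.H.~Lieb, {\em Relations between the `percolation' and `colouring' problem and other graph-theoretical problems associated with regular planar lattices: some exact results for the `percolation' problem}, Proc.\ Roy.\ Soc.\ London A {\bf 322} (1971) 251--280.

\bibitem{ABBBQ} F.C.~Alcaraz, M.N.~Barber, M.T.~Batchelor, R.J.~Baxter, G.R.W.~Quispel, {\em Surface exponents of the quantum XXZ, Ashkin-Teller and Potts models}, J.\ Phys.\ A {\bf 20} (1987) 6397--6409.

\bibitem{PS} V.~Pasquier, H.~Saleur, {\em Common structures between finite systems and conformal field theories through quantum groups}, Nucl.\ Phys.\ B {\bf 330} (1990) 523--556.

\bibitem{PRZ} P.A.~Pearce, J.~Rasmussen, J.-B.~Zuber, {\em Logarithmic minimal models}, J.\ Stat.\ Mech.\ (2006) P11017.

\bibitem{KW} C.~Korff, R.~Weston, {\em PT symmetry on the lattice: the quantum group invariant XXZ spin-chain}, J.\ Phys.\ A {\bf 40} (2007) 8845--8872, arXiv:math-ph/0703085.

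\bibitem{MRRS} A.~Morin-Duchesne, J.~Rasmussen, P.~Ruelle, Y.~Saint-Aubin, {\em On the reality of spectra of $U_q(sl_2)$-invariant XXZ Hamiltonians}, J.\ Stat.\ Mech.\ (2016) 053105, arXiv:1502.01859.

\bibitem{RSA} D.~Ridout, Y.~Saint-Aubin, {\em Standard modules, induction and the structure of the Temperley-Lieb algebra}, Adv.\ Theor.\ Math.\ Phys.\ {\bf 18} (2014) 957--1041.

\bibitem{Baxter} R.J.~Baxter, {\em Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain. II. Equivalence to a generalized ice-type lattice model}, Ann.\ Phys.\ {\bf 76} (1973) 25--47.

\bibitem{BS} V.~Belitsky, G.M.~Sch\"utz, {\em Diffusion and scattering of shocks in the partially asymmetric simple exclusion process}, Electron.\ J.\ Probab.\ {\bf 7} (2002), paper 11.

\bibitem{Schutz} G.M.~Sch\"utz, {\em A reverse duality for the ASEP with open boundaries}, arXiv:2211.02844.

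\bibitem{ZKP} X.~Zhang, A.~Kl\"umper, V.~Popkov, {\em Phantom Bethe roots in the integrable open spin-$\frac12$ XXZ chain}, Phys.\ Rev.\ B {\bf 103} (2021) 115435, arXiv:2102.03299.

\bibitem{BCS} A.~Borodin, I.~Corwin, T.~Sasamoto, {\em From duality to determinants for $q$-TASEP and ASEP}, Ann.\ Probab.\ {\bf 42} (2014) 2314--2382, arXiv:1207.5035.

\end{thebibliography}

\end{document}
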